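\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathrm T}
\newcommand{\Ht}{\mathsf{Height}}
\newcommand{\Wd}{\mathsf{Width}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{How short and how fat can a critical tree be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the height and width of a critical size-conditioned Bienaym\'e tree by explicit functionals of the offspring distribution, with no regularity assumption. We deduce the optimal lower bound on the height and upper bound on the width under integrability conditions ranging from the first to the second moment. With a finite moment of order $\alpha\in[1,2)$, a tree of size $n$ has height $\omega(n^{2(\alpha-1)/(2+\alpha)}\ln n)$ and width $o(n^{(4-\alpha)/(2+\alpha)})$, and neither bound can be improved. In particular, for $1<\alpha<2$ the extremal exponents are not those of stable trees.
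\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\mu$ be an offspring distribution on $\Z_+$ which is \emph{critical}, that is, has mean $1$. We exclude the trivial case $\mu_1=1$ and let $\xi$ have law $\mu$. Write $\T$ for a $\mu$-Bienaym\'e tree and $\T_n$ for $\T$ conditioned on having $n$ vertices. All limits are taken along the $n$ for which this event has positive probability. The degree of a vertex is its number of children. We write $\Ht$, $\Wd$ and $\Delta$ for the height, the largest generation size and the largest degree of a tree.

Addario-Berry, Donderwinkel and Kortchemski \cite[Theorems 1.1 and 1.2]{ADK} proved that $\Ht(\T_n)=\omega_\P(\ln n)$ and $\Wd(\T_n)=o_\P(n)$, and that nothing better holds for all critical $\mu$. When $\mu$ has finite variance, both quantities are of order $\sqrt n$. Our first result covers the range in between.

\begin{thm}\label{thm:alpha}
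Let $1\le\alpha<2$ and let $\mu$ be critical with $\E[\xi^\alpha]<\infty$. Then
\[
\Ht(\T_n)=\omega_\P\Big(n^{\frac{2(\alpha-1)}{2+\alpha}}\ln n\Big)
\qquad\text{and}\qquad
\Wd(\T_n)=o_\P\Big(n^{\frac{4-\alpha}{2+\alpha}}\Big).
\]
\end{thm}

Here $X_n=\omega_\P(Y_n)$ stands for $Y_n=o_\P(X_n)$, and likewise $X_n=\Omega_\P(Y_n)$ will stand for $Y_n=O_\P(X_n)$. The case $\alpha=1$ is the theorem of \cite{ADK}.

The behaviour of stable trees suggests the better bounds $n^{1-1/\alpha}$ and $n^{1/\alpha}$. They are false for every $\alpha\in(1,2)$, because Theorem~\ref{thm:alpha} is optimal. For $\alpha=3/2$, for instance, the extremal width exponent is $5/7$ and not $2/3$.

\begin{thm}\label{thm:optimal}
Let $1\le\alpha<2$ and $f(n)\to\infty$. There is a critical $\mu$ with $\E[\xi^\alpha]<\infty$ such that
\[
\limsup_{n\to\infty}\P\Big(\Ht(\T_n)<f(n)\,n^{\frac{2(\alpha-1)}{2+\alpha}}\ln n,\quad
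\Wd(\T_n)\ge\Delta(\T_n)>n^{\frac{4-\alpha}{2+\alpha}}/f(n)\Big)=1.
\]
\end{thm}

The obstruction is arithmetic. An isolated atom of $\mu$ at $N\gg\sqrt n$ can only contribute multiples of $N$ to the total degree. If the small degrees leave a deficit that is far from every such multiple, the cheapest way to reach total degree $n-1$ may be to replace all vertices of degree $N$ by one vertex of much larger degree.

Powers play no special role. Call $\Phi:[1,\infty)\to[1,\infty)$ a \emph{gauge} if $\Phi(1)=1$, $\Phi(x)/x$ is non-decreasing, and $\Phi(x)/x^2$ is non-increasing and tends to $0$. Put $\Phi(0)=0$, and define $N_n,R_n,W_n,H_n$ by
\[
N_n^2\,\Phi(N_n)=n^2,\qquad R_n=\frac{N_n^2}{n},\qquad W_n=R_nN_n,\qquad H_n=\frac n{W_n}\ln R_n.
\]
Let $\mathcal M_\Phi$ be the set of laws on $\Z_+$ with mean $1$ and $\E[\Phi(\xi)]<\infty$. It is complete for the distance $\|\mu-\nu\|_\Phi=\sum_k(1+\Phi(k))|\mu_k-\nu_k|$. The two theorems above are the case $\Phi(x)=x^\alpha$ of the next one.

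\begin{thm}\label{thm:gauge}
Let $\Phi$ be a gauge.
\begin{enumerate}
\item[(i)] If $\mu\in\mathcal M_\Phi$, then $\Ht(\T_n)=\omega_\P(H_n)$ and $\Wd(\T_n)=o_\P(W_n)$.
\item[(ii)] If $f(n)\to\infty$, then every $\mu$ in a dense $G_\delta$ subset of $\mathcal M_\Phi$ satisfies
\[
\limsup_{n\to\infty}\P\big(\Ht(\T_n)<f(n)H_n,\ \Delta(\T_n)>W_n/f(n)\big)=1.
\]
\end{enumerate}
\end{thm}

Most earlier estimates for $\T_n$ assume a regular tail. For finite variance, see Aldous \cite{Ald} and the uniform tail bounds of \cite{ADJ}. For stable domains of attraction of index in $(1,2]$, see Duquesne \cite{Duq} and Kortchemski \cite{Kor}. The Cauchy case, under a local condition on $\mu$, is treated in \cite{KR} and \cite[Theorem 1.3]{ADK}.

Without regularity, \cite{Add,ABHK,AD} show that trees are short and fat, which is the direction opposite to Theorem~\ref{thm:alpha}. Blanc-Renaudie \cite{BR} bounds from above the height of a tree with given degrees. Donderwinkel and Khanfir \cite{DK} prove that $\Ht(\T_n)\Wd(\T_n)=O_\P(n\ln n)$ for every offspring distribution. We are not aware of an earlier improvement on the bounds $\omega_\P(\ln n)$ and $o_\P(n)$ under a moment condition of order below $2$.

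Theorem~\ref{thm:gauge}(i) follows from bounds that apply to each critical $\mu$ individually. For $\theta\in[0,1]$ and $x\ge0$, let
\[
\psi(\theta)=\E[(1-\theta)^\xi]-1+\theta,\qquad v(x)=1+\E[\xi^2;\xi\le x],\qquad m(x)=\E[\xi;\xi>x].
\]
For large $n$, define $b_n$, $I_n$ and $\lambda_n$ by
\[
n\psi(1/b_n)=1,\qquad I_n=2+\frac1n\int_0^{b_n}\frac{x\dd x}{v(x)},\qquad n\psi(\lambda_n)=I_n,
\]
and set
\[
w_n=\frac{I_n}{\lambda_n},\qquad h_n=\int_{1/w_n}^1\frac{\dd\theta}{\max(\psi(\theta),\,\theta w_n/n)}.
\]

\begin{thm}\label{thm:general}
For every critical $\mu$ we have $h_n=\omega(\ln n)$, $w_n=o(n)$, and
\begin{equation}\label{eq:main}
\Ht(\T_n)=\Omega_\P(h_n),\qquad \Wd(\T_n)=O_\P(w_n).
\end{equation}
In the other direction,
\begin{equation}\label{eq:reverse}
\Ht(\T_n)=O_\P\big(h_n+n\sqrt{I_n}/w_n\big),\qquad \Wd(\T_n)=\Omega_\P\big(w_n/\sqrt{I_n}\big).
\end{equation}
\end{thm}

Since $h_n\ge(\ln2)\,n/w_n$, this locates both quantities to within a factor $O(\sqrt{I_n})$. One might hope for the simpler bound $\Wd(\T_n)=O_\P(b_n)$. Theorem~\ref{thm:optimal} rules this out, as $b_n=O(n^{1/\alpha})$ when $\E[\xi^\alpha]<\infty$.

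The main step is to show that $I_n$ bounds the logarithmic cost of conditioning on the size. The proof in \cite{ADK} uses that this cost is $o(n)$; see also \cite[Section 14]{Jan}. The cost is $O(1)$ in the domain of attraction of a stable law of index in $(1,2]$, by the local limit theorem, and Griffin, Jain and Pruitt \cite{GJP} extended such local estimates to Feller's class. We treat an arbitrary critical $\mu$ by steering the associated random walk to its target one scale at a time.

\medskip\noindent\textbf{Examples.}

-- If $\Phi(x)\asymp x\ln^\beta x$ for large $x$, with $\beta>0$, then $H_n\asymp\ln^{1+\beta}n$ and $W_n\asymp n/\ln^\beta n$.

-- If $\Phi(x)\asymp x^2/\ln^\beta x$, then $H_n\asymp\sqrt n\,(\ln\ln n)/\ln^{3\beta/4}n$ and $W_n\asymp\sqrt n\ln^{3\beta/4}n$.

-- If $v(y)/v(x)\le C(y/x)^\beta$ for some $\beta<1$ and all $y\ge x\ge1$, then $I_n$ is bounded. The height is of order $n/b_n$ and the width is of order $b_n$. This includes finite variance and the stable domains of index in $(1,2]$.

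-- If $\P(\xi>x)\asymp1/(x\ln^{1+\beta}x)$ with $\beta>0$, then $I_n\asymp\ln n$, $w_n\asymp n/\ln^\beta n$ and $h_n\asymp\ln^{1+\beta}n$. The height is of order $\ln^{1+\beta}n$, with no local condition on $\mu$.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:coding} recalls the codings of $\T_n$ and states the local estimate. Theorem~\ref{thm:general} is deduced from it in Section~\ref{sec:general}, and Theorem~\ref{thm:gauge} is proved in Section~\ref{sec:gauge}. The local estimate is proved in Section~\ref{sec:local}. Section~\ref{sec:future} lists some open questions.

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\mu$ and may change from line to line. We take $n$ large and often write $b,I,\lambda,w$ for $b_n,I_n,\lambda_n,w_n$.

\section{\bf Codings and the cost of conditioning}\label{sec:coding}

\subsection{Walks and sequences}
Let $\xi_1,\xi_2,\dots$ be independent with law $\mu$. Put $Y_l=\xi_1+\dots+\xi_l$ and $S_l=Y_l-l$, and let $\hP=\P(\,\cdot\mid S_n=-1)$. Let $j_*$ be the first time at which $(S_j)_{0\le j\le n}$ is minimal. Under $\hP$, the list $(\xi_{j_*+1},\dots,\xi_n,\xi_1,\dots,\xi_{j_*})$ has the law of the degrees of $\T_n$ in breadth-first order, and also in lexicographic order; see \cite[Section 2]{ADK} and \cite{LG}. In particular, the degrees $D=(D_1,\dots,D_n)$ of $\T_n$, listed in uniformly random order, have the law of $(\xi_1,\dots,\xi_n)$ under $\hP$.

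Suppose that $\T_n$ is built in breadth-first order, and let $\mathcal R=\max_{j\le n}S_j-\min_{j\le n}S_j$. The maximal length of the queue is $\mathcal R$ or $\mathcal R+1$. Each generation is at some time the content of the queue, and the queue always lies within two consecutive generations. Hence
\begin{equation}\label{eq:range}
\mathcal R/2\le\Wd(\T_n)\le\mathcal R+1.
\end{equation}

In lexicographic order, the unconditioned sequence $(\xi_i)$ codes a forest of independent copies of $\T$. Vertex $j+1$ is a strict ancestor of vertex $i+1$ exactly when $j<i$ and $S_j=\min_{j\le a\le i}S_a$. Let $\mathcal H_i$ be the number of such $j$. Such a pair cannot satisfy $j<j_*\le i$, so for $i<n$ the relation survives the cyclic shift. If $\T_n$ is built in lexicographic order, then
\begin{equation}\label{eq:depth}
\Ht(\T_n)\ge\max_{i<n}\mathcal H_i.
\end{equation}

Finally, given $D$, the labelled tree underlying $\T_n$ is uniform among rooted trees with these degrees \cite[Proposition 8]{AD}. The Foata--Fuchs bijection (\cite{FF}, \cite[Section 4.3]{ADK}) codes it by a uniformly random sequence $(V_1,\dots,V_{n-1})$ in which $i$ appears $D_i$ times. Call position $t$ a \emph{repeat} if $V_t\in\{V_1,\dots,V_{t-1}\}$. If $t\ge2$ is not a repeat, then $V_t$ is a child of $V_{t-1}$. Since no $V_t$ is a leaf, $k$ consecutive positions without a repeat force $\Ht(\T_n)\ge k$.

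\subsection{Scaling constants}
Let
\[
g_\theta(k)=(1-\theta)^k-1+k\theta=\theta\sum_{j=1}^{k-1}\big(1-(1-\theta)^j\big),
\qquad \psi_D(\theta)=\frac1n\sum_{i=1}^ng_\theta(D_i),
\]
so that $\psi(\theta)=\E[g_\theta(\xi)]$. The sum shows that $g_\theta(k)/\theta$ is non-decreasing in $\theta$ and that $g_\theta(k)/\theta^2$ is non-increasing. Thus
\begin{equation}\label{eq:scale}
x\psi(\theta)\le\psi(x\theta)\le x^2\psi(\theta)\qquad(1\le x\le1/\theta),
\end{equation}
and the same holds for $\psi_D$. In particular $\mu_0\theta^2\le\psi(\theta)\le\mu_0\theta$. The sum also gives
\begin{equation}\label{eq:g}
\tfrac14\theta(k-1)\min(1,k\theta)\le g_\theta(k)\le\theta(k-1)\min(1,k\theta).
\end{equation}
Therefore, for $x\ge1$,
\begin{equation}\label{eq:psi}
\psi(\theta)\le\theta^2v(x)+\theta m(x),\qquad \psi(1/x)\ge c\big(v(x)/x^2+m(x)/x\big).
\end{equation}

\begin{lem}\label{lem:constants}
We have $c\sqrt n\le b_n\le w_n=o(n)$, $I_n=o(n)$, $\lambda_n\to0$, and
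\begin{equation}\label{eq:h}
h_n=\int_{\lambda_n}^1\frac{\dd\theta}{\psi(\theta)}+\frac n{w_n}\ln I_n=\omega(\ln n).
\end{equation}
Moreover, for every $N\ge\sqrt n$,
\begin{equation}\label{eq:twolevel}
w_n\le C\big(n\,m(N)+N\sqrt{v(N)}\big).
\end{equation}
\end{lem}

\begin{proof}
By dominated convergence, $\psi(\theta)/\theta\to0$ as $\theta\to0$. So $\sqrt{\mu_0n}\le b=o(n)$ and $I\le2+b^2/n=o(n)$. It follows that $\lambda\to0$ and $w=n\psi(\lambda)/\lambda=o(n)$. Also $w\ge b$, since $\lambda\ge1/b$.

The maximum in the definition of $h_n$ equals $\psi(\theta)$ for $\theta\ge\lambda$ and $\theta w/n$ for $\theta\le\lambda$. This gives the identity in \eqref{eq:h}. For each $\eps>0$ there is $\theta_0>0$ such that, for large $n$, the maximum is at most $\eps\theta$ on $(0,\theta_0]$. Hence $h_n\ge\eps^{-1}\ln(\theta_0w)$, and so $h_n=\omega(\ln n)$.

If $n\psi(\theta)=t$, then \eqref{eq:psi} gives $t/\theta\le2nm(N)+\sqrt{2nt\,v(N)}$. Taking $t=1$ bounds $b$ by the right side of \eqref{eq:twolevel}. Now take $t=I$ and use $nI\le2n+N^2+b^2/v(N)$.
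\end{proof}

\subsection{The local estimate}
The following proposition is proved in Section~\ref{sec:local}.

\begin{prop}\label{prop:local}
For all large $n$ with $\P(S_n=-1)>0$,
\[
\sup_k\P(Y_{\lfloor n/2\rfloor}=k)\le\frac{e^{CI_n}}{b_n}
\qquad\text{and}\qquad
\P(S_n=-1)\ge\frac{e^{-CI_n}}{b_n}.
\]
\end{prop}

Suppose that an event $E$ depends on at most $\lceil n/2\rceil$ of the variables $\xi_1,\dots,\xi_n$. Conditioning on these variables and applying the proposition gives
\begin{equation}\label{eq:transfer}
\hP(E)\le e^{CI}\,\P(E).
\end{equation}

\section{\bf The height and width for an arbitrary critical distribution}\label{sec:general}

In this section we prove Theorem~\ref{thm:general}. The claims about $h_n$ and $w_n$ are in Lemma~\ref{lem:constants}. The bounds \eqref{eq:main} follow from \eqref{eq:h} and Propositions~\ref{prop:width}, \ref{prop:height1} and \ref{prop:height2}.

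\subsection{An upper bound on the width}
We cut the bridge into halves, as in \cite{Kor}.

\begin{prop}\label{prop:width}
For $x\ge C$ we have $\P(\Wd(\T_n)\ge xw)\le e^{-xI/5}$.
\end{prop}

\begin{proof}
We may assume $\lambda\le1/2$. The submartingale $(1-\lambda)^{S_j}$ has mean $(1+\psi(\lambda)/(1-\lambda))^j\le e^{2I}$ for $j\le n$. Doob's inequality gives $\P(\min_{j\le n}S_j\le-y)\le e^{2I-\lambda y}$.

On $\{S_n=-1\}$ we have $\mathcal R+1=-\min_jS_j-\min_j(S_n-S_j)$. Each of these two minima is at least the sum of the minima of two walks with at most $\lceil n/2\rceil$ steps. So $\mathcal R+1\ge4y$ forces one of four such walks to reach $-y$ or below. By \eqref{eq:range} and \eqref{eq:transfer},
\[
\P(\Wd(\T_n)\ge4y)\le4e^{CI-\lambda y}.
\]
Take $y=xw/4$ and recall that $\lambda w=I\ge2$.
\end{proof}

\subsection{The degree sequence}
Above the scale $\lambda$, the conditioning changes $\psi$ by at most a constant factor.

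\begin{lem}\label{lem:degrees}
If $C\lambda\le\theta\le1$, then $\P\big(|\psi_D(\theta)-\psi(\theta)|>\psi(\theta)/2\big)\le e^{-cn\psi(\theta)}$.
\end{lem}

\begin{proof}
Let $\zeta_i=1-(1-\theta)^{\xi_i}$. Then $0\le\zeta_i\le\min(1,\theta\xi_i)$, so $\E[\zeta_i^2]\le C\psi(\theta)$ by \eqref{eq:psi}. On $\{S_n=-1\}$,
\[
\sum_{i\le n}g_\theta(\xi_i)-n\psi(\theta)=-\theta-\sum_{i\le n}(\zeta_i-\E\zeta_i).
\]
By \eqref{eq:scale}, $n\psi(\theta)\ge(\theta/\lambda)I$, which we may assume is at least $4$. On the event in question, one half of the last sum therefore exceeds $n\psi(\theta)/8$ in absolute value. By Bernstein's inequality and \eqref{eq:transfer}, this has probability at most $4e^{CI-cn\psi(\theta)}$. The claim follows when $\theta/\lambda$ is large enough.
\end{proof}

\subsection{Two lower bounds on the height}
We treat the two terms of \eqref{eq:h} separately.

\begin{prop}\label{prop:height1}
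For fixed $x\ge C$ and all large $n$,
\[
\P\Big(\Ht(\T_n)<\frac cx\int_\lambda^1\frac{\dd\theta}{\psi(\theta)}\Big)\le e^{-cxI}.
\]
\end{prop}

\begin{proof}
Let $Q_h=\P(\Ht(\T)\ge h)$, so that $Q_0=1$ and $Q_h=Q_{h-1}-\psi(Q_{h-1})$. Explore the unconditioned forest in lexicographic order. Let $t_h$ be the expected number of vertices visited up to and including the first one at depth $h$.

By Wald's identity $t_h=e_h/Q_h$, where $e_h$ is the corresponding expectation for a single tree, all of whose vertices are counted if it has none at depth $h$. In a single tree we visit the root, and then its subtrees until one of them has height at least $h-1$. The expected number of subtrees entered is $\E\sum_{0\le j<\xi}(1-Q_{h-1})^j=Q_h/Q_{h-1}$. Hence $e_h=1+e_{h-1}Q_h/Q_{h-1}$, that is, $t_h=t_{h-1}+1/Q_h$. On the other hand, \eqref{eq:scale} gives
\[
\frac1{\psi(Q_h)}-\frac1{\psi(Q_{h-1})}\ge\frac{Q_{h-1}/Q_h-1}{\psi(Q_{h-1})}=\frac1{Q_h}.
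\]
As $t_0=1\le1/\psi(1)$, we get $t_h\le1/\psi(Q_h)$.

Cut $\xi_1,\dots,\xi_{\lfloor n/2\rfloor}$ into blocks of length $\lceil2/\psi(Q_h)\rceil$, and read each block as the beginning of a forest. By Markov's inequality, the blocks independently reach depth $h$ with probability at least $1/2$. If one of them does, then $\max_{i<n}\mathcal H_i\ge h$. By \eqref{eq:depth} and \eqref{eq:transfer},
\begin{equation}\label{eq:short}
\P(\Ht(\T_n)<h)\le2e^{CI-cn\psi(Q_h)}.
\end{equation}

It remains to estimate $Q_h$; integrals of $1/\psi$ are used for this purpose in \cite{NW}. Since $Q_{j+1}\ge(1-\mu_0)Q_j$, \eqref{eq:scale} gives
\[
\int_{Q_{j+1}}^{Q_j}\frac{\dd\theta}{\psi(\theta)}\le\frac{\psi(Q_j)}{\psi(Q_{j+1})}\le(1-\mu_0)^{-2}.
\]
So $h=\lfloor(1-\mu_0)^2\int_{x\lambda}^1\dd\theta/\psi(\theta)\rfloor$ satisfies $Q_h\ge x\lambda$, and thus $n\psi(Q_h)\ge xI$. Finally, by \eqref{eq:scale} and the divergence of $\int_0^1\dd\theta/\psi(\theta)$,
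\[
\int_{x\lambda}^1\frac{\dd\theta}{\psi(\theta)}\ge\frac1x\int_\lambda^{1/x}\frac{\dd\theta}{\psi(\theta)}\ge\frac1{2x}\int_\lambda^1\frac{\dd\theta}{\psi(\theta)}
\]
for large $n$. Now apply \eqref{eq:short}.
\end{proof}

The next proof is a quantitative form of the longest-run argument of \cite[Section 4.4]{ADK}.

\begin{prop}\label{prop:height2}
For fixed $x\ge C$ and all large $n$,
\[
\P\Big(\Ht(\T_n)<\frac{n\ln I}{128x^2w}\Big)\le\frac Cx.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:degrees} and \eqref{eq:scale}, with probability at least $1-e^{-cx}$ we have $n\psi_D(\lambda)\le n\psi_D(x\lambda)/x\le2xI$. We condition on such a $D$. By \eqref{eq:g},
\[
\sum_i(D_i-1)\min(1,\lambda D_i)\le8xw.
\]
Let $t_*=\lfloor\lambda(n-1)\rfloor$. For large $n$ we have $\lambda n/2\le t_*\le n/2$, because $\lambda\to0$ and $\lambda n\ge n/b\to\infty$. Let $B_t$ be the sum of $D_i-1$ over $i\in\{V_1,\dots,V_t\}$. A given $i$ appears by time $t_*$ with probability at most $\min(1,\lambda D_i)$. So, by Markov's inequality, $B_{t_*}\le8x^2w$ with probability at least $1-1/x$.

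Given the past, position $t\le t_*$ is a repeat with probability at most $2B_{t-1}/n$. Set $p=16x^2w/n$, which tends to $0$. We can mark the positions independently with probability $p$ in such a way that, on $\{B_{t_*}\le8x^2w\}$, every repeat up to $t_*$ is marked.

Let $k=\lfloor\ln I/(4p)\rfloor\ge\ln I/(8p)$. A block of $k$ positions has no mark with probability $(1-p)^k\ge I^{-1/2}$. Since $t_*p\ge8x^2I$, there are at least $16x^2I/\ln I$ disjoint blocks before $t_*$. One of them has no mark except with probability at most $\exp(-16x^2\sqrt I/\ln I)\le e^{-x^2}$. A block without repeats gives $\Ht(\T_n)\ge k$.
\end{proof}

\subsection{The reverse bounds}
Let $\sigma^2=\sum_iD_i(D_i-1)$ and assume $\sigma>0$. We use Blanc-Renaudie's bound \cite[Theorem 1.3]{BR}. With
\[
\Psi(l)=\frac l\sigma\sum_i(D_i-1)\big(1-e^{-D_il/\sigma}\big),
\]
it states that there are universal $c,C>0$ such that, for all $y>0$,
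\begin{equation}\label{eq:BR}
\P\Big(c\,\frac\sigma n\Ht(\T_n)>y+\int_1^\sigma\frac{\dd l}{\Psi(l)}\ \Big|\ D\Big)\le Ce^{-c\Psi(y)}.
\end{equation}

\begin{lem}\label{lem:fixed}
The following hold conditionally on $D$, with universal constants.
\begin{enumerate}
\item[(i)] For $\eps>0$, we have $\Wd(\T_n)>\eps\sigma$ with probability at least $1-C\eps$.
\item[(ii)] Suppose that $a>0$ and $n\psi_D(\theta)\ge a^2\theta^2$ for all $\theta\le\theta_0$. For $y\ge1$, with probability at least $1-Ce^{-cy}$,
\[
\Ht(\T_n)\le C\,\frac n\sigma\Big(y+\ln\Big(1+\frac{\sigma^2}{a^2}\Big)\Big)+C\int_{\theta_0}^1\frac{\dd\theta}{\psi_D(\theta)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is clear if $\max_iD_i>\eps\sigma$. Otherwise, given the multiset of degrees, $S_{\lfloor n/2\rfloor}$ is the sum of a sample without replacement from the numbers $x_i=D_i-1$. Their mean $\bar x$ satisfies $\sum_i(x_i-\bar x)^2=\sigma^2+1-1/n$. By H\"oglund's theorem \cite{Hog}, the Kolmogorov distance from the standardised sum to the normal law is at most
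\[
C\,\frac{\sum_i|x_i-\bar x|^3}{(\sum_i(x_i-\bar x)^2)^{3/2}}\le C\eps.
\]
The standard deviation of the sum is of order $\sigma$. So $|S_{\lfloor n/2\rfloor}|\le2\eps\sigma$ has probability at most $C\eps$, and \eqref{eq:range} applies.

(ii) By \eqref{eq:g}, $\Psi(\sigma\theta)\asymp n\psi_D(\theta)$ for $\theta\le1$. As all $D_i\le2\sigma$, we have $\Psi(1)\ge c$, and hence $\Psi(l)\ge cl$ for $l\ge1$. Thus $n\psi_D(\theta)\ge c(\sigma\theta+a^2\theta^2)$ for $1/\sigma\le\theta\le\theta_0$. Now use \eqref{eq:BR} and
\[
\int_{1/\sigma}^\infty\frac{\dd\theta}{\sigma\theta+a^2\theta^2}=\frac1\sigma\ln\Big(1+\frac{\sigma^2}{a^2}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:reverse}]
Fix a large $x$ and let $\theta_0=x\lambda$. Apply Lemma~\ref{lem:degrees} at all points $2^j\theta_0\le1$ with $j\ge0$, and use \eqref{eq:scale}. With probability at least $1-Ce^{-cx}$ we get
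\[
\psi_D\ge\psi/8\ \text{ on }[\theta_0,1],\qquad n\psi_D(\theta)\ge a^2\theta^2\ \text{ on }[0,\theta_0],\qquad\text{where }a=w/\sqrt{2xI}.
\]
Since $n\psi_D(\theta)\le\sigma^2\theta^2$ by \eqref{eq:g}, it follows that $\sigma\ge a$. Both bounds now follow from Lemma~\ref{lem:fixed} and the inequality $\ln(1+\sigma^2/a^2)\le\sigma/a$.
\end{proof}

\begin{cor}\label{cor:hub}
With $\Delta_n=\Delta(\T_n)$, we have $\Ht(\T_n)=O_\P\big((n/\Delta_n)\ln(2+\Delta_n^2/n)\big)$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:degrees}, $\psi_D(1)\ge\mu_0/2$ with probability tending to $1$. Then $\sigma\ge\Delta_n/2>0$, and Lemma~\ref{lem:fixed}(ii) applies with $\theta_0=1$ and $a^2=\mu_0n/2$. The function $t\mapsto\ln(2+t^2)/t$ is decreasing, so $\sigma$ may be replaced by $\Delta_n/2$.
\end{proof}

\section{\bf The shortest and fattest trees in an integrability class}\label{sec:gauge}

Fix a gauge $\Phi$. The definitions give $n^{1/2}\le N_n\le n^{2/3}$ and
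\[
\Phi(N_n)=\frac n{R_n},\qquad R_n^2=\frac{N_n^2}{\Phi(N_n)}\to\infty,\qquad\frac{W_n}n=\frac{N_n}{\Phi(N_n)}=\frac{R_n^2}{N_n}\le1,\qquad\frac{W_n^2}n=R_n^3.
\]

\subsection{Bounds for the whole class}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}(i)]
Write $N=N_n$. As $\Phi(x)/x$ is non-decreasing,
\[
m(N)\le\frac N{\Phi(N)}\,\E[\Phi(\xi);\xi>N]=o(W_n/n).
\]
For $\xi\le N$ we have $\xi^2\Phi(N)/N^2\le\Phi(\xi)$, so dominated convergence gives $v(N)=o(R_n^2)$. By \eqref{eq:twolevel}, $w_n=o(W_n)$.

By \eqref{eq:scale} and \eqref{eq:psi}, for $\theta\le1/N$ we have $\psi(\theta)/\theta\le v(N)/N+m(N)=o(W_n/n)$. If $w_n\ge N\sqrt{R_n}$, we restrict the integral defining $h_n$ to $[1/w_n,1/N]$ and get $h_n\ge\omega(n/W_n)\ln\sqrt{R_n}$. Otherwise \eqref{eq:h} gives $h_n\ge(\ln2)\,n/w_n\ge(\ln2)\sqrt{R_n}\,n/W_n$. In both cases $h_n=\omega(H_n)$, and Theorem~\ref{thm:general} completes the proof.
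\end{proof}

\subsection{Forcing a large degree}
Sparse supports also underlie the irregular examples of \cite{Jan} and \cite[Section 5]{ADK}. We add two atoms to a given law. The first creates a deficit that it cannot fill, and the second fills it in one step.

\begin{lem}\label{lem:construction}
Let $\nu\ne\delta_1$ be critical with finite support. There is $C=C(\nu,\Phi)$ such that the following holds for all small $\eps>0$. For large $n$ there is $\mu^{(n)}\in\mathcal M_\Phi$ with $\|\mu^{(n)}-\nu\|_\Phi\le C\eps$ for which the conditioned tree of size $n$ is well defined and has $\Delta\ge\eps W_n/2$ with probability $1-o(1)$.
\end{lem}

\begin{proof}
Here constants depend on $\nu$ and $\Phi$ only. Let $K$ be the largest point of the support of $\nu$. Put $R=R_n$, $N=\lceil N_n\rceil$, $a=\lfloor\eps R\rfloor$, and
\[
\delta=(a+\tfrac12)N/n,\qquad\rho=(1-\delta)\nu+\delta\,\delta_0,
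\]
where $\delta_0$ is the point mass at $0$. Then $\delta\sim\eps W_n/n$, so $\delta\le2\eps\le1/2$, and $\rho$ has mean $1-\delta$. Let $Y^\rho_l$ be a sum of $l$ independent variables with law $\rho$. By Chebyshev's inequality there is an integer $M$ with
\[
|M-(n-1)\delta|\le2K\sqrt n\qquad\text{and}\qquad\P(Y^\rho_{n-1}=n-1-M)\ge c/\sqrt n.
\]
Then $M\sim\eps W_n$, and $M>N>K$ for large $n$. Let $p'=e^{-\eps R}/n$ and define $p$ by $p(N-1+\delta)+p'(M-1+\delta)=\delta$. Since $p'M=o(\delta)$, we have $np\sim\eps R$. The law
\[
\mu^{(n)}=(1-p-p')\rho+p\,\delta_N+p'\delta_M
\]
is critical. Moreover $p\,\Phi(N)\to\eps$ and $p'\Phi(M)\le p'R^2\Phi(N_n)=Re^{-\eps R}\to0$. So $\|\mu^{(n)}-\nu\|_\Phi\le C\eps$.

Let the $\xi_i$ have law $\mu^{(n)}$. Requiring one of them to equal $M$ and none to equal $N$ gives
\begin{equation}\label{eq:withM}
\P(Y_n=n-1)\ge np'(1-p-p')^{n-1}\,c/\sqrt n\ge ce^{-3\eps R}/\sqrt n.
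\end{equation}
Suppose instead that none equals $M$ and exactly $j$ equal $N$. Then $Y_n=n-1$ requires $j\le n/2$, and the sum of the other $n-j$ variables must differ from its mean by exactly
\[
(a+\tfrac12)N-1-j(N-1+\delta).
\]
This is at least $N/2-1$ if $j\le a$, and at most $-N/2+a+1$ if $j\ge a+1$. As $a=o(N)$, its absolute value is at least $N/3$.

Split the $n-j$ variables into two halves. One half must deviate from its mean by at least $N/6$, which has probability at most $2e^{-R/(18K^2)}$ by Hoeffding's inequality. The other half must then take one prescribed value. Since $\rho\ge\nu/2$, this has probability at most $C/\sqrt n$ by the Kolmogorov--Rogozin inequality \cite[Chapter III]{Pet}. Averaging over $j$,
\[
\P(Y_n=n-1,\ \text{no }\xi_i\text{ equals }M)\le Ce^{-R/(18K^2)}/\sqrt n.
\]
If $3\eps<1/(18K^2)$, this is negligible compared with \eqref{eq:withM}. So the tree has a vertex of degree $M$ with probability $1-o(1)$.
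\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}(ii)]
We may assume $f(n)\le R_n$. Let $\mathcal U_j$ be the set of $\mu\in\mathcal M_\Phi$ for which there is $n\ge j$ such that $\T_n$ is well defined and
\[
\P\big(\Delta(\T_n)>W_n/\sqrt{f(n)}\big)>1-1/j.
\]
This set is open, because the law of $\T_n$ is a continuous function of $\mu_0,\dots,\mu_{n-1}$ where it is defined. It does not contain $\delta_1$.

The finitely supported critical laws other than $\delta_1$ are dense in $\mathcal M_\Phi$. Indeed, one can replace $\xi$ by $\min(\xi,K)$ and restore the mean by mixing with $\delta_2$, and $\delta_1$ itself can be mixed with $(\delta_0+\delta_2)/2$. So $\mathcal U_j$ is dense by Lemma~\ref{lem:construction}. By Baire's theorem, $\bigcap_j\mathcal U_j$ is a dense $G_\delta$ set.

For $\mu$ in this set there is a subsequence along which $\Delta(\T_n)>W_n/\sqrt{f(n)}$ with probability tending to $1$. Along it, Corollary~\ref{cor:hub} gives
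\[
\Ht(\T_n)=O_\P\Big(\frac{n\sqrt{f(n)}}{W_n}\ln(2+R_n^3)\Big)=o_\P\big(f(n)H_n\big).\qedhere
\]
\end{proof}

For $\Phi(x)=x^\alpha$ we have $\ln R_n\asymp\ln n$, so in the last step \cite{DK} can be used in place of Corollary~\ref{cor:hub}.

\subsection{Subsequences}
The first question in \cite[Section 6]{ADK} asks whether, for $\alpha=1$, the upper limit in Theorem~\ref{thm:optimal} can be replaced by a limit.

\begin{prop}
If $\alpha=1$, it can. If $1<\alpha<2$ and $\E[\xi^\alpha]<\infty$, then $\Wd(\T_n)=o_\P(n^{1/\alpha})$ along some subsequence, so for slowly growing $f$ it cannot.
\end{prop}

\begin{proof}
Let $\alpha=1$. Choose $1\le t_1<t_2<\cdots$ tending to infinity with $f(n)\ge4^j$ whenever $\ln n\ge t_j$. Put $\ell(x)=\sum_{j\ge1}2^{-j}t_j/(t_j+\ln x)$. Then $\ell$ decreases to $0$, the function $L(x)=-x\ell'(x)$ is slowly varying, and $f(n)\ell(n)\to\infty$. Take a critical $\mu$ with $\mu_k=L(k)/k^2$ for large $k$, so that $m(x)\sim\ell(x)$.

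For such a law, let $a_n$ satisfy $n\P(\xi\ge a_n)\to1$ and put $\beta_n=n\E[\xi;\xi\ge a_n]$. By \cite[Theorem 1.3]{ADK}, in probability,
\[
\Wd(\T_n)\sim\beta_n\qquad\text{and}\qquad\Ht(\T_n)\sim\int_1^{\beta_n}\frac{\dd x}{x\,\E[\xi;\xi\ge x]}.
\]
The same asymptotic holds for $\Delta(\T_n)$ as for the width \cite[Section 3.2]{ADK}. Since $a_n,\beta_n\le n$ for large $n$, we get $\Delta(\T_n)=\Omega_\P(n\ell(n))$ and $\Ht(\T_n)=O_\P(\ln n/\ell(n))$, as required.

Now let $\alpha>1$. By \eqref{eq:g}, $\psi(\theta)=o(\theta^\alpha)$. For $s<1$, the number $\theta=1-\E[s^{|\T|}]$ satisfies $1-\theta=s\,\E[(1-\theta)^\xi]$. Hence $1-s\sim\psi(\theta)=o(\theta^\alpha)$ as $s\to1$. A bound $\P(|\T|\ge n)=O(n^{-1/\alpha})$ would give $\theta=O((1-s)^{1/\alpha})$, which is a contradiction. So $n_j^{1/\alpha}\P(|\T|\ge n_j)\to\infty$ for some $n_j\to\infty$.

Doob's inequality gives $\P(\Wd(\T)\ge x)\le1/x$. So there are $\eps_j\to0$ such that $\P(\Wd(\T)\ge\eps_jn_j^{1/\alpha}\mid|\T|\ge n_j)\to0$. By averaging, the same holds given $|\T|=n_j'$, for suitable $n_j'\ge n_j$.
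\end{proof}

\section{\bf Local estimates without regularity}\label{sec:local}

We now prove Proposition~\ref{prop:local}. Let $d$ be the greatest common divisor of the support of $\mu$. If $\P(S_n=-1)>0$, then $n-1\in d\Z$. By \eqref{eq:psi},
\begin{equation}\label{eq:atb}
nv(b)\le Cb^2,\qquad nm(b)\le Cb,\qquad n\P(\xi>b)\le C.
\end{equation}

\subsection{The upper bound}
If a random variable $\eta$ has $\P(\eta=0)\ge p$, then $|\E e^{it\eta}|^2\le1-2p\,\E[1-\cos t\eta]$. Therefore
\begin{equation}\label{eq:cf}
|\E e^{it\eta}|^l\le\exp\big(-lp\,\E[1-\cos t\eta]\big).
\end{equation}
We integrate this bound with the next lemma. Its first step is a classical doubling property of positive definite functions; compare \cite{Ess}.

\begin{lem}\label{lem:fourier}
Let $\Pi$ be a finite measure on $(0,\infty)$, and set
\[
F(t)=\int(1-\cos tz)\,\Pi(\mathrm dz),\qquad V(x)=\int_{(0,x]}z^2\,\Pi(\mathrm dz),\qquad J(x)=\int_{|t|\le1/x}e^{-F(t)}\dd t.
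\]
If $V(x)>0$ and $y\ge2x$, then $J(2x)\le J(y)\exp\big(C\int_x^yz\dd z/V(z)\big)$, with $C$ universal.
\end{lem}

\begin{proof}
Let $g$ be a non-negative characteristic function and let $0<\delta'\le\delta$. The tent function $\Lambda(t)=(1-|t|/\delta')_+$ has non-negative Fourier transform. So $\int g(t)\Lambda(t-a)\dd t\le\int g\Lambda$ for every $a$. At most $5\delta/\delta'$ translates of $\Lambda$ sum to $1$ on $[-\delta,\delta]$, whence
\begin{equation}\label{eq:doubling}
\int_{|t|\le\delta}g\le\frac{5\delta}{\delta'}\int_{|t|\le\delta'}g.
\end{equation}

Let $z\ge x$ and $r=z^2/V(z)$. We claim that $J(z)\le(1+Cr)J(2z)$. For $r\ge1/4$ this is \eqref{eq:doubling} with $g=e^{-F}$. For $r<1/4$, write $F=F_1+F_2$, where $F_1$ is the contribution of $(0,z]$. Then $F_1(t)\ge1/(12r)$ for $1/(2z)\le|t|\le1/z$, and $F_1(t)\le1/2$ for $|t|\le\sqrt r/z$. Applying \eqref{eq:doubling} to $e^{-F_2}$,
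\[
J(z)-J(2z)\le e^{-1/(12r)}\,\frac5{\sqrt r}\int_{|t|\le\sqrt r/z}e^{-F_2}\le e^{-1/(12r)}\,\frac{5\sqrt e}{\sqrt r}\,J(2z)\le CrJ(2z).
\]
Multiply the claimed inequalities over the points $z=2x,4x,\dots$ not exceeding $y$, and use $z^2/V(z)\le3\int_{z/2}^zu\dd u/V(u)$.
\end{proof}

Fix an integer $x_0\ge2$ such that $\P(\xi\le x_0)\ge3/4$ and the part of the support of $\mu$ in $[0,x_0]$ has greatest common divisor $d$.

\begin{proof}[Proof of the upper bound in Proposition~\ref{prop:local}]
Let $\Pi$ be the restriction of $\lfloor n/2\rfloor\mu_0\,\mu$ to $(0,\infty)$. By Fourier inversion and \eqref{eq:cf},
\[
\P(Y_{\lfloor n/2\rfloor}=k)\le\frac d{2\pi}\int_{|t|\le\pi/d}e^{-F(t)}\dd t.
\]
We have $F(t)\ge cn$ for $1/(2x_0)\le|t|\le\pi/d$, and $V(z)\ge cnv(z)$ for $z\ge x_0$. By Lemma~\ref{lem:fourier}, the integral is at most $Ce^{-cn}+J(b)e^{CI}$. Finally, $J(b)\le2/b$.
\end{proof}

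\subsection{Steering a walk upwards}
We use Feige's inequality \cite[Theorem 1]{Fei}: a sum $X$ of independent non-negative variables, each of mean at most $1$, satisfies $\P(X<\E X+1)\ge1/13$.

\begin{lem}\label{lem:steer}
Let $\eta,\eta_1,\dots,\eta_l$ be independent and identically distributed in $\{0\}\cup[1,y]$, with $\P(\eta=0)\ge p>0$. Put $Z_j=\sum_{i\le j}(\eta_i-\E\eta)$ and $s^2=l\,\E[\eta^2]$. There are $A,c,C>0$, depending only on $p$, with the following properties.
\begin{enumerate}
\item[(i)] For $0\le j\le l$, we have $\P(-As\le Z_j\le0)\ge c$.
\item[(ii)] If $s>0$, $u\ge0$ and $\max(u,s)\le cl$, then $\P(u-y-As\le Z_l\le u)\ge ce^{-Cu^2/s^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume $j\ge1$ and $\E\eta>0$. Apply Feige's inequality to the variables $\eta_i/\E\eta$ with $i<j$, and require $\eta_j=0$. This gives $\P(Z_j\le0)\ge p/13$. With $A^2=26/p$, Chebyshev's inequality gives $\P(Z_j<-As)\le p/26$.

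(ii) Let $\tau$ be the first $j\ge0$ with $Z_j\ge u-y$. Then $Z_\tau\le u$. By (i) and the Markov property, it suffices to prove $\P(\tau\le l)\ge ce^{-Cu^2/s^2}$. If $u\le y$ then $\tau=0$, so assume $u>y$.

Put $\bar u=\max(u,s)$ and $\theta=5\bar u/s^2$. Define a new law for $\eta$ by multiplying the probability of each value $z>0$ by $1+\theta z$ and taking the added mass from $0$. This is possible because $\theta\E\eta\le\theta\E[\eta^2]=5\bar u/l\le p$. Under the new product law, $Z_l$ has mean $5\bar u$ and variance at most $s^2+5\bar uy\le6\bar u^2$. So $Z_l\ge\bar u$ has probability at least $5/8$ under that law.

The likelihood ratio has second moment
\[
\Big(1+\theta^2\E[\eta^2]+\frac{(\theta\E\eta)^2}{\P(\eta=0)}\Big)^l\le\exp\Big(\frac{50\bar u^2}{ps^2}\Big).
\]
By the Cauchy--Schwarz inequality, $\P(Z_l\ge\bar u)\ge(5/8)^2\exp(-50\bar u^2/(ps^2))$.
\end{proof}

Below we apply the lemma with $p=\mu_0$.

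\subsection{Levels}
Write $\xi=\chi(U)$ and $\xi_j=\chi(U_j)$, where $\chi$ is the left-continuous quantile function of $\mu$ and $U,U_1,U_2,\dots$ are independent and uniform on $(0,1)$. Truncating $U$ rather than $\xi$ lets us split the atoms of $\mu$.

Let $a_0=\P(\xi\le x_0)$ and $v_0=\E[\xi^2;\xi\le x_0]>0$. Let $k\ge0$ be maximal with $2^kv_0\le\E[\xi^2;\xi\le b]$. Choose $a_0<a_1<\dots<a_k\le a_{k+1}=\P(\xi\le b)$ such that
\[
\E[\xi^2;U\le a_i]=2^iv_0\qquad(0\le i\le k).
\]
Put $K_i=\chi(a_i)$ for $i\le k$ and $K_{k+1}=b$. For $0\le i\le k$ define
\[
s_i^2=n2^iv_0,\qquad r_i=K_{i+1}^2/s_i^2,\qquad L_i=B(K_{i+1}+s_i).
\]
Here $B\ge\max(2A,1)$ is a constant with $nm(b)\le Bb$. By \eqref{eq:atb}, $L_i\le Cb=o(n)$. If $z<K_{i+1}$ then $nv(z)\le Cs_i^2$. Summing a geometric series, we obtain
\begin{equation}\label{eq:sumr}
\sum_{i=0}^kr_i=\int_0^b2z\sum_{i:K_{i+1}>z}s_i^{-2}\dd z\le C\int_0^b\frac{z\dd z}{nv(z)}\le CI.
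\end{equation}

Under $\P_i$, let the $U_j$ be independent and uniform on $(0,a_i)$, and let $\kappa_i=\E_i[\xi]\le1$. For $l\le n$ and $t\in d\Z$, let
\[
E(l,t)=\{Y_l=t\}\cup\big\{\#\{j\le l:U_j\le a_0\}<n/2\big\}.
\]
The second event makes $E(l,t)$ certain when $l<n/2$; we will discard it at the end. For $i\le k$, define
\[
q_i=\inf\big\{\P_i(E(l,t)):\ l\le n,\ t\in d\Z,\ 0\le t+1-l\kappa_i\le L_i\big\}.
\]

Let $0\le i<j\le k+1$ and $n/2\le l\le n$. Under $\P_j$, put $\eta=(\xi-\kappa_i)\mathbf 1_{\{U>a_i\}}$, and define $Z_l$ and $s$ as in Lemma~\ref{lem:steer}. Then $\eta\in\{0\}\cup[1,K_j]$, $\P_j(\eta=0)\ge\max(3/4,\mu_0)$, and $\E_j\eta=\kappa_j-\kappa_i$. On $\{U>a_i\}$ we have $\xi/2\le\eta\le\xi$. It follows that
\begin{equation}\label{eq:s}
s_j/4\le s\le2s_j\quad\text{if }j\le k,\qquad\qquad s\le2s_i\quad\text{if }j=i+1.
\end{equation}

Let $t\in d\Z$ and $u=t+1-l\kappa_j$. Reveal which of $U_1,\dots,U_l$ exceed $a_i$, together with their values. The $l'$ remaining variables have law $\P_i$, and $Y_l=t$ means that they contribute a certain $t'\in d\Z$. A direct computation gives $t'+1-l'\kappa_i=u-Z_l$. Hence
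\begin{equation}\label{eq:recursion}
\P_j(E(l,t))\ge q_i\,\P_j(u-L_i\le Z_l\le u).
\end{equation}

\begin{lem}\label{lem:steps}
There is $\eps>0$, depending only on $\mu$, such that:
\begin{enumerate}
\item[(i)] $L_0q_0\ge e^{-C(1+r_0)}$;
\item[(ii)] $L_jq_j\ge e^{-C(1+r_j)}L_{j-1}q_{j-1}$ for $1\le j\le k$;
\item[(iii)] $L_jq_j\ge cL_iq_i$ whenever $0\le i<j\le k$ and $r_i+\dots+r_j\le\eps$.
\end{enumerate}
\end{lem}

Part (iii) lets us cross any number of levels with small $r_i$ at constant cost. Without it we could lose a power of $n$.

\begin{proof}
(i) Under $\P_0$, the law of $\xi$ is fixed, bounded and has span $d$. Let $l\ge n/2$ and $u=t+1-l\kappa_0\in[0,L_0]$. Apply Lemma~\ref{lem:steer}(ii) to the first $\lfloor l/2\rfloor$ variables $\xi_j$. With probability at least $e^{-C(1+r_0)}$, their centred sum lies within $C\sqrt n$ of $u$. The remaining variables must then sum to a given element of $d\Z$ within $C\sqrt n$ of their mean. By the local limit theorem \cite[Chapter VII]{Pet}, this has probability at least $c/\sqrt n$. Finally, $L_0\ge c\sqrt n$.

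(ii) Use \eqref{eq:recursion} with $i=j-1$. By \eqref{eq:s}, $K_j+As\le L_{j-1}$, and $u^2/s^2\le C(1+r_j)$ for $0\le u\le L_j$. Lemma~\ref{lem:steer}(ii) gives $q_j\ge e^{-C(1+r_j)}q_{j-1}$, and $L_j\ge L_{j-1}$.

(iii) Until $\eps\le1$ is chosen, constants do not depend on it. Let $\varsigma^2$ be the variance of $Z_l$ and $\varphi$ its characteristic function. As $\P_j(\eta\ne0)\le1/4$, we have $\varsigma\asymp s\asymp s_j$. Let $\rho=8\sqrt\eps\,s_i\ge8K_{i+1}$. We first show that
\begin{equation}\label{eq:L1}
\int_{|t|\le4/\rho}\big|\varphi(t)-e^{-\varsigma^2t^2/2}\big|\dd t\le C\sqrt\eps/\varsigma.
\end{equation}

The Lyapunov ratio of $Z_l$ is at most $K_{j+1}/\varsigma\le C\sqrt\eps$. By \cite[Lemma V.1]{Pet}, for $|t|\le1/(4K_{j+1})$ the integrand is at most $16(K_{j+1}/\varsigma)|\varsigma t|^3e^{-\varsigma^2t^2/3}$. This range therefore contributes at most $C\sqrt\eps/\varsigma$. The integral of $e^{-\varsigma^2t^2/2}$ outside this range obeys the same bound.

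It remains to integrate $|\varphi|$ over $1/(4K_{j+1})<|t|\le1/(2K_{i+1})$. Let $\Pi$ be $3l/4$ times the law of $\eta$, restricted to $(0,\infty)$. Then $|\varphi|\le e^{-F}$ by \eqref{eq:cf}. For $i<e\le j$ and $z\ge K_e$ we have $V(z)\ge cs_e^2$. Hence
\[
\int_{K_{i+1}}^{4K_{j+1}}\frac{z\dd z}{V(z)}\le C(r_{i+1}+\dots+r_j)\le C\eps.
\]
Also $F(t)\ge cs_j^2t^2$ for $|t|\le1/(4K_{j+1})$, so $J(4K_{j+1})\le C/\varsigma$. By Lemma~\ref{lem:fourier}, $J(2K_{i+1})-J(4K_{j+1})\le C\eps/\varsigma$. This proves \eqref{eq:L1}.

The function $G(x)=(1-x^2)(\sin x/x)^4$ is integrable and satisfies $G\le\mathbf 1_{[-1,1]}$. Its Fourier transform is supported in $[-4,4]$, and $\int G=2\pi/3-\pi/2=\pi/6$. Let $0\le u\le L_j$ and $z=u-\rho$, and let $\gamma$ be the standard normal density. Fourier inversion and \eqref{eq:L1} give
\[
\P_j(u-2\rho\le Z_l\le u)\ge\E_j\,G\Big(\frac{Z_l-z}\rho\Big)\ge\frac\rho\varsigma\Big(\int G(x)\,\gamma\Big(\frac{z+\rho x}\varsigma\Big)\dd x-C\sqrt\eps\Big).
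\]
Here $|z|/\varsigma\le C$ because $L_j\le2Bs_j$, and $\rho/\varsigma\le C\sqrt\eps$. As $\eps\to0$, the last integral therefore differs from $(\pi/6)\gamma(z/\varsigma)$ by an amount that tends to $0$ uniformly.

Fix $\eps$ so small that the bracket is bounded below by a positive constant and $2\rho\le L_i$. Then \eqref{eq:recursion} gives $q_j\ge cq_is_i/s_j$. Since $L_i\le2Bs_i$ and $L_j\ge Bs_j$, this proves (iii).
\end{proof}

\begin{proof}[Proof of the lower bound in Proposition~\ref{prop:local}]
We go from level $0$ to level $k$ in rounds. From level $i$, let $j\le k$ be maximal such that $j=i$ or $r_i+\dots+r_j\le\eps$. If $j>i$, move to $j$ by Lemma~\ref{lem:steps}(iii). Then, if $j<k$, move to $j+1$ by Lemma~\ref{lem:steps}(ii).

In every round but the last, $r_i+\dots+r_{j+1}>\eps$, and each index occurs in at most two of these sums. By \eqref{eq:sumr} there are at most $CI$ rounds. Using Lemma~\ref{lem:steps}(i) and \eqref{eq:sumr} again, we get $L_kq_k\ge e^{-CI}$. Hence $q_k\ge e^{-CI}/b$.

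Now apply \eqref{eq:recursion} with $i=k$, $j=k+1$, $l=n$ and $t=n-1$. Then $u=n(1-\kappa_{k+1})$ lies between $0$ and $nm(b)\le Bb$. So $-As\le Z_n\le0$ implies $0\le u-Z_n\le L_k$, and Lemma~\ref{lem:steer}(i) gives $\P_{k+1}(E(n,n-1))\ge cq_k$. By \eqref{eq:atb}, $a_{k+1}^n\ge c$, so
\[
\P(E(n,n-1))\ge a_{k+1}^n\,\P_{k+1}(E(n,n-1))\ge e^{-CI}/b.
\]
Since $a_0\ge3/4$, Hoeffding's inequality gives $\P(E(n,n-1))\le\P(S_n=-1)+e^{-n/8}$. The last term is negligible, because $I+\ln b=o(n)$.
\end{proof}

\section{\bf Future work}\label{sec:future}

Theorem~\ref{thm:gauge} is optimal for each integrability class. For an individual irregular $\mu$, however, Theorem~\ref{thm:general} leaves a gap of up to $\sqrt{I_n}$, and we do not determine the exact orders.

\begin{enumerate}
\item The quantity $I_n$ does not see the arithmetic of the support of $\mu$. Can the true cost of conditioning be described, up to constants, by an explicit functional of $\mu$ and $n$?
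\item Does the bound $\Wd(\T_n)=O_\P(b_n)$ hold for every critical $\mu$ such that $\mu_k$ is eventually non-increasing? Monotonicity excludes the construction of Lemma~\ref{lem:construction}.
\item For $1<\alpha<2$ and $\E[\xi^\alpha]<\infty$, how large can the set of sizes $n$ be at which the width is close to $n^{(4-\alpha)/(2+\alpha)}$?
\end{enumerate}

\end{document}
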